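\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hs}{\mathcal{H}^s}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\hd}{\dim_{\mathrm{H}}}
\newcommand{\op}[1]{\mathsf{#1}}

\allowdisplaybreaks

\title{On weakly separated self-similar sets which are not graph-directed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bandt and Barnsley showed that a homogeneous self-similar set of finite overlap type is a graph-directed set with the open set condition, and proposed that weak separation in general is only a variant of the open set condition. We show that this fails in every dimension $d \geq 7$. We construct a weakly separated system of similarities of $\R^d$, with rational coefficients and common ratio $1/B$, whose attractor $K$ has Hausdorff dimension $s>d-1$ with $B^s$ \emph{transcendental}.

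We deduce that $K$, which has positive and finite $s$-dimensional Hausdorff measure, meets every $C^1$ diffeomorphic image of an $s$-dimensional graph-directed set with the open set condition in a null set. Moreover, no system of generalised finite type has $K$ as its attractor. The proof rests on an exact formula for the growth series of the semigroup generated by the system, which involves a lacunary series whose coefficients count representations by sums of two squares.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The weak separation condition allows the pieces of a self-similar set to coincide, but not to nearly coincide. In the standard examples the coincidences can be removed. One cuts the set into finitely many parts which form a graph-directed construction with the open set condition, and the dimension is then read off from a finite matrix. Bandt and Barnsley \cite{BB} proved that this can be done for every homogeneous system of finite overlap type. They record the expectation that this hypothesis follows from weak separation, so that there would be essentially one kind of separated self-similar set. This leads to the problem which we settle here:
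\begin{center}
\emph{Is every weakly separated self-similar set a graph-directed set\\ with the open set condition?}
\end{center}
The answer is no. In each dimension $d \geq 7$ we construct a weakly separated set $K$ which has no subset of positive measure in common with any such graph-directed set of the same dimension, even after a smooth change of coordinates. The precise statement is Theorem \ref{main}.
\\ \\
The problem concerns the set and not a particular generating system. It is therefore not enough to find one system with infinitely many types of overlap, since another system, with different maps and different ratios, might describe the same set in finite terms. The obstruction we use is arithmetic. Our maps have ratio $1/B$ for an integer $B$, and we show that every graph-directed description of $K$ would have to use rational powers of $B$ along its cycles. This would make $B^{\hd K}$ algebraic. We compute this number and prove that it is transcendental.
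\\ \\
To do so we need complete control of the exact overlaps. We arrange that the relative position of two pieces evolves like a small machine. Its memory consists of two orthogonal $3 \times 3$ matrices. A matrix whose top left entry is exactly $B^{-k}$ serves as a clock which rings after $k$ magnifications, and one clock is enough to build and verify another which runs twice as long, or half as long. Two pieces coincide after the machine has climbed through the clocks $2,4,\dots,2^J$ and come down again, and any mistake drives them apart. The basic exact overlaps therefore have lengths of order $2^J$, which is sparse enough for the Subspace Theorem to apply.

\subsection{Separation conditions and graph-directed sets}

An iterated function system (IFS) is a finite family $\{f_i\}_{i \in \I}$ of contracting similarities of $\R^d$. Its attractor is the non-empty compact set $K$ with $K = \bigcup_i f_i(K)$. For a word $\ii = i_1 \cdots i_n$ we write $f_\ii = f_{i_1} \circ \cdots \circ f_{i_n}$, and $\ii|t$ denotes the prefix of length $t$. The maps $f_\ii^{-1} \circ f_\jj$ are the \emph{neighbour maps} of Bandt and Graf \cite{BG}.

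\begin{defn}
The IFS satisfies the weak separation condition (WSC) if the identity is an isolated point of the set of neighbour maps.
\end{defn}

The condition is due to Lau and Ngai \cite{LN1} and Zerner \cite{Ze}. If it holds and $K$ does not lie in a hyperplane, then $K$ has positive and finite Hausdorff measure in its dimension, see \cite{Ze} and \cite[Theorem 2.1]{FHOR}.
\\ \\
For $0<r<1$, let $\I_r$ be the set of words whose ratio is at most $r$ and whose proper prefixes have ratio greater than $r$. The IFS is of \emph{generalised finite type} if there is a non-empty bounded open set $U$, with $f_i(U) \subseteq U$ for all $i$, such that
\[
\bigcup_{0<r<1} \big\{ f_\ii^{-1} \circ f_\jj \ : \ \ii, \jj \in \I_r, \ f_\ii(U) \cap f_\jj(U) \neq \emptyset \big\}
\]
is finite. See \cite{NW, LN2}, and \cite{DLN} for this formulation.
\\ \\
A \emph{graph-directed system} is a finite directed multigraph, in which every vertex has an outgoing edge, with a contracting similarity $\phi_e$ of ratio $r_e$ attached to each edge $e$. Throughout, $\alpha(e)$ and $\omega(e)$ denote the initial and terminal vertices of an edge. The attractors are the non-empty compact sets satisfying $E_u = \bigcup_{\alpha(e)=u} \phi_e(E_{\omega(e)})$. The open set condition (OSC) asks for non-empty open sets $U_u$ such that, for each $u$, the sets $\phi_e(U_{\omega(e)})$ with $\alpha(e)=u$ are disjoint subsets of $U_u$. By a \emph{graph-directed set with the OSC} we mean any one of the attractors of such a system. The graph need not be strongly connected. We will use the following two dimension formulae.

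\begin{prop} \label{known} \hspace{1mm}
\begin{itemize}
\item[(1)] For a strongly connected graph-directed system with the OSC, let $A(t)$ be the matrix whose $(u,v)$ entry is the sum of $r_e^t$ over the edges from $u$ to $v$. Then every $E_u$ has Hausdorff dimension equal to the unique $t$ for which $A(t)$ has spectral radius $1$, and $0< \mathcal{H}^t(E_u)<\infty$.
\item[(2)] For an IFS of generalised finite type there is a finite matrix $A(t)$, whose entries are finite sums of terms $r^t$ with $r$ a product of ratios of the IFS, such that the Hausdorff dimension of the attractor is the unique $t$ for which $A(t)$ has spectral radius $1$.
\end{itemize}
\end{prop}

\begin{proof}
Part (1) is due to Mauldin and Williams \cite{MW}, see also \cite{Ed, Wa}. Part (2) is due to Lau and Ngai \cite{LN2}.
\end{proof}

\subsection{Weakly separated sets}

Generalised finite type implies the WSC, and Lau and Ngai \cite{LN2} asked about the converse. There are degenerate counterexamples \cite{Ze, LN2} in which the attractor lies in a hyperplane and the maps rotate around it. These say nothing about the set, which is also generated by a system of finite type, see the discussion in \cite{Ha}. The converse holds when the attractor is an interval, by work of Feng \cite{Fe} and of Hare, Hare and Rutar \cite{HHR}. Hare and Prandi \cite{HP} obtained results of this kind in $\R^d$. Hare \cite{Ha} showed that on the line one cannot always take $U$ to be the interior of the convex hull, but his examples are of finite type for another open set. The passage from finite type to graph-directed systems is studied in \cite{NW, LN2, DE, BB}. The distinction between a property of a system and a property of its attractor also arises for the open set and strong separation conditions, where it was resolved by Feng, Ruan and Xiong \cite{FRX} and Ma \cite{Ma}.
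\\ \\
It is standard to view neighbour maps as the states of an automaton, see \cite{Ba, BB}. Dube \cite{Du} and Jolivet and Kari \cite{JK} encoded computations in affine systems in order to prove undecidability results. The extra difficulty here is that a faulty computation must not end even \emph{close} to the identity.

\subsection{Our class of sets and some notation} \label{class}

Fix $d \geq 7$. We write points of $\R^d$ as $(x,y)$, where $y \in \R$ and $x \in \R^{d-1} = \R^3 \times \R^3 \times \R^{d-7}$. We identify $\R^6$ with the first two factors, which we call \emph{blocks} $1$ and $2$. The group $O(3)^2$ acts on these blocks and fixes the remaining coordinates. Let $\xi = (1,0,0) \in \R^3$. The Euclidean and supremum norms are denoted by $\lvert \cdot \rvert$ and $\| \cdot \|$. For an odd integer $B$ put
\[
D = \{ n \in \Z : \lvert n \rvert < B/2\}.
\]
A \emph{control graph} in base $B$ is a directed multigraph with edges $1, \dots, M$, where
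\begin{equation} \label{Bbig}
B > 30 M^2,
\end{equation}
whose vertex set is a subset of $\{0, \dots, M\}$ containing $0$. Each edge $e$ carries an orthogonal map $R_e \in O(3)^2$, a vector $b_e \in \{0,\xi\}^2 \subset \R^6$, and a non-empty digit set $D_e \subseteq D^6$. We also put $D_0 = D^{d-1}$. The associated IFS $\{f_i\}_{i \in \I}$ consists of the \emph{plain} maps
\[
S_{e,p}(x,y) = B^{-1}\big(x+p, \ y + 10Me\big) \qquad (0 \leq e \leq M, \ p \in D_e)
\]
and the \emph{twisted} maps
\[
T_e(x,y) = B^{-1}\big(R_e x + b_e, \ y + 10Me + \omega(e) - B \alpha(e)\big) \qquad (1 \leq e \leq M).
\]
In both cases we call $e$ the \emph{label} of the map. Let $N = \lvert \I \rvert$ and let $K$ be the attractor. Since $S_{0,0}$ fixes the origin, $0 \in K$.
\\ \\
A \emph{configuration} is a pair $(g,\tau) \in O(3)^2 \times \R^6$, and the components $g_1,g_2$ of $g$ are its \emph{registers}. A \emph{move} is a pair $(e,p)$, where $e$ is an edge and $p \in D_e$. It acts on configurations by
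\begin{equation} \label{move}
(g,\tau) \ \longmapsto \ (g R_e, \ B\tau + g b_e - p).
\end{equation}
The reason for this definition is the following direct computation. If $h(x,y) = (gx+\tau, \, y + \alpha(e))$, then
\begin{equation} \label{conj}
S_{e,p}^{-1} \circ h \circ T_e (x,y) = \big(g'x + \tau', \ y + \omega(e)\big),
\end{equation}
where $(g',\tau')$ is the image of $(g,\tau)$ under the move $(e,p)$.

\begin{defn}
A run of length $n \geq 1$ is a sequence of $n$ moves with the following two properties. Its edges form a path from $0$ to $0$ which does not visit $0$ in between. When the moves are applied in turn to $(I,0)$, we have $\|\tau\| < 3/4$ after each of the first $n-1$ moves. The control graph is sound if every run ends in the configuration $(I,0)$.
\end{defn}

\section{Results}

\subsection{Exact overlaps for sound control graphs}

Let $a_n$ be the number of distinct maps $f_\ii$ with $\ii \in \I^n$, so that $a_0=1$. This sequence is submultiplicative, and so the \emph{growth rate}
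\[
\beta = \lim_{n \to \infty} a_n^{1/n} = \inf_{n \geq 1} a_n^{1/n}
\]
exists. For a sound control graph, the runs account for all the exact overlaps.

\begin{thm} \label{sound}
Suppose that the control graph is sound.
\begin{itemize}
\item[(1)] If $\ii, \jj \in \I^n$ and $f_\ii \neq f_\jj$, then $\lvert f_\ii(0) - f_\jj(0) \rvert \geq B^{-n}/2$. In particular, the WSC holds.
\item[(2)] As formal power series,
\[
\sum_{n \geq 0} a_n z^n = \frac{1}{1 - Nz + F(z)}, \qquad \text{where} \qquad F(z) = \sum_{\text{runs } \gamma} z^{\operatorname{length}(\gamma)}.
\]
\item[(3)] The number $s = \log \beta / \log B$ satisfies $\hd K = s > d-1$ and $0<\Hs(K)<\infty$.
\end{itemize}
\end{thm}

The proof occupies Section \ref{soundproof}.

\subsection{A sound control graph with sparse runs} \label{machine}

From now on we take
\[
L = 32, \qquad B = 3^L.
\]
Let $\Gamma \subset O(3)$ be the group generated by the four reflections
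\[
\rho_a(x) = x - \tfrac23 \langle x,a \rangle a, \qquad a \in \{(1,1,1), \, (1,-1,-1), \, (-1,1,-1), \, (-1,-1,1)\}.
\]
For $g \in \Gamma$, let $\lvert g \rvert$ be its word length and let $\kappa(g) = \langle g \xi, \xi \rangle$ be its top left entry. Note that $3^{\lvert g \rvert} g$ is an integer matrix. For $k \geq 1$, the set of \emph{clocks of duration $k$} is
\[
\C_k = \{ g \in \Gamma \ : \ \lvert g \rvert \leq Lk, \ \kappa(g) = B^{-k} \}.
\]
Looking at the denominator of $\kappa(g)$, we see that each $g \in \C_k$ has length exactly $Lk$. Let $r_2(m)$ be the number of pairs of integers whose squares sum to $m$.

\begin{lma}[Clocks] \label{clocks} \hspace{1mm}
\begin{itemize}
\item[(1)] The group $\Gamma$ is the free product of the four groups $\{I, \rho_a\}$, and only the identity of $\Gamma$ fixes $\xi$.
\item[(2)] We have $\lvert \C_k \rvert = r_2(B^{2k}-1)$.
\item[(3)] The numbers $t_j = \lvert \C_{2^j} \rvert$ are positive, and $\log t_j = o(2^j)$.
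\end{itemize}
\end{lma}

This is proved in Section \ref{clocksproof}. Fix a clock $g_* \in \C_2$.
\\ \\
We now describe the control graph. For $i \in \{1,2\}$ write $i' = 3-i$. An edge \emph{loads} block $i$ if the $i$th component of $b_e$ is $\xi$. It has \emph{readings} $(\delta_1, \delta_2) \in \{0,1\}^2$ if
\[
D_e = \{ p \in D^6 : p_1 = \delta_1, \ p_4 = \delta_2\}.
\]
Thus a reading prescribes the first digit of a block and leaves the other two free. We use the following kinds of edge. Except as stated, an edge has $R_e=I$, loads nothing, and has readings $(0,0)$.
\begin{center}
\begin{tabular}{ll}
$\op{wait}$ & no exceptions; \\
$\op{load}_i$ & loads block $i$; \\
$\op{ring}_i$ & has reading $1$ in block $i$; \\
$\op{ring}_{12}$ & has reading $1$ in both blocks; \\
$\op{test}_i$ & loads block $i$ and has reading $1$ in block $i$; \\
$\op{set}$, $\op{unset}$ & have $R_e = (g_*,I)$ and $R_e = (g_*^{-1},I)$ respectively; \\
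$\op{halt}$ & has $D_e = \{0\}$.
\end{tabular}
\end{center}
In the expressions below, juxtaposition means that fresh copies are joined in series through new vertices, and a power denotes repeated juxtaposition. The symbol $\op{wait}^*$ denotes a $\op{wait}$ loop at the vertex where it stands. Put
\[
\op{Sweep}_i = \op{load}_i \ \op{wait}^* \ \op{ring}_i.
\]
Let $\op{Turn}_i$ be obtained from $\op{Sweep}_i$ by replacing both the loop and the last edge by four parallel copies. On these copies, $R_e$ is the identity on block $i$ and runs through the four reflections $\rho_a$ on block $i'$. Next put
\begin{align*}
\op{Check}_i &= \op{test}_{i'} \ \op{Sweep}_i^4, \\
\op{Compare}_i &= \op{load}_i \ \op{load}_{i'} \ \op{wait}^* \ \op{ring}_i \ \op{load}_i \ \op{wait}^* \ \op{ring}_{12}, \\
\op{Up}_i &= \op{Turn}_i^{2L} \ \op{Compare}_i \ \op{Turn}_{i'}^{L/2} \ \op{Check}_{i'}, \\
\op{Down}_i &= \op{Turn}_i^{L/2} \ \op{Compare}_{i'} \ \op{Turn}_{i'}^{2L} \ \op{Check}_{i'}, \\
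\op{Stop} &= \op{load}_1 \ \op{wait} \ \op{ring}_1 \ \op{unset} \ \op{test}_1 \ \op{wait}^4 \ \op{halt}.
\end{align*}
Informally, $\op{Turn}$ guesses a word, $\op{Compare}$ verifies that one clock lasts twice as long as the other, and $\op{Check}$ verifies that a register has been cleared. Finally, take five vertices $0, u_1, u_2, v_1, v_2$ and join them as follows, for $i=1,2$:
\[
0 \xrightarrow{\ \op{set}\ } u_1, \quad
u_i \xrightarrow{\ \op{Up}_i\ } u_{i'}, \quad
u_i \xrightarrow{\ \op{wait}\ } v_i, \quad
v_i \xrightarrow{\ \op{Down}_i\ } v_{i'}, \quad
v_1 \xrightarrow{\ \op{Stop}\ } 0.
\]
The routines $\op{Turn}$, $\op{Compare}$ and $\op{Check}$ have $9$, $7$ and $13$ edges. Hence $M = 90L+93 = 2973$, and (\ref{Bbig}) holds. Every vertex has an outgoing edge, so we may number the vertices other than $0$ by distinct integers in $\{1, \dots, M\}$. Call the resulting control graph $\mathcal{G}$. All the maps in its IFS have rational coefficients.

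\begin{prop} \label{runs}
The control graph $\mathcal{G}$ is sound, and
\[
F(z) = \sum_{J \geq 1} N_J z^{\ell_J},
\]
where
\[
\ell_1 = 12, \qquad \ell_{J+1} = \ell_J + 208 \cdot 2^J + 174
\]
and
\[
N_1 = 1, \qquad N_J = t_J \prod_{j=2}^{J-1} t_j^2 \quad (J \geq 2).
\]
\end{prop}

We verify this in Section \ref{runsproof}. In the rest of this section, $K$, $\beta$ and $s$ refer to $\mathcal{G}$.

\subsection{The dimension of the attractor}

\begin{thm} \label{trans}
The number $\beta = B^{\hd K}$ satisfies
\[
\frac{N}{\beta} = 1 + \sum_{J \geq 1} N_J \beta^{-\ell_J}
\]
and is transcendental.
\end{thm}

The proof is given in Section \ref{transproof}.

\subsection{Comparison with graph-directed sets}

We come to the main result. No restriction is placed on the ratios or the orthogonal parts of the graph-directed system.

\begin{thm} \label{main}
For every $d \geq 7$, the set $K \subset \R^d$ is the attractor of a homogeneous IFS with rational coefficients which satisfies the WSC. It does not lie in a hyperplane, and $0<\Hs(K)<\infty$. Nevertheless,
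\[
\Hs\big(K \cap \Psi(E)\big) = 0
\]
for every graph-directed set $E \subset \R^d$ with the OSC and $\hd E \leq s$, and every $C^1$ diffeomorphism $\Psi$ of $\R^d$.
\end{thm}

\begin{cor} \label{maincor}
The set $K$ is not a graph-directed set with the OSC, nor a countable union of such sets. It is not the attractor of any IFS of generalised finite type.
\end{cor}

Both statements are proved in Section \ref{mainproof}.

\subsection{The problem of low dimensions}

The construction needs two copies of $\Gamma$ and one further coordinate which they both fix. It gives no information when $d \leq 6$. On the line and in the plane the orthogonal group is virtually abelian, and we see no substitute for the clocks.

\begin{ques}
What is the least $d$ for which some weakly separated self-similar set in $\R^d$ is not a graph-directed set with the OSC? In particular, is there such a set on the line?
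\end{ques}

\begin{ques}
Is $K$ bi-Lipschitz equivalent to a graph-directed set with the OSC?
\end{ques}

\section{Proof of Theorem \ref{sound}} \label{soundproof}

In this section the control graph is an arbitrary sound one. To a run $\gamma = (e_1,p_1) \cdots (e_n,p_n)$ we associate the words $\mathbf{p}_\gamma, \mathbf{t}_\gamma \in \I^n$ which spell the compositions $S_{e_1,p_1} \circ \cdots \circ S_{e_n,p_n}$ and $T_{e_1} \circ \cdots \circ T_{e_n}$. By (\ref{conj}) and soundness,
\begin{equation} \label{relation}
f_{\mathbf{p}_\gamma} = f_{\mathbf{t}_\gamma}.
\end{equation}
Consequently the path of a run determines $\sum_t p_t B^{-t}$. Since $D$ is a complete residue system modulo $B$, it determines the digits $p_t$. Thus \emph{distinct runs have distinct paths}.

\subsection{Neighbour maps close to the identity}

\begin{lma} \label{structure}
Let $\ii, \jj \in \I^n$ satisfy $\lvert f_\ii^{-1} \circ f_\jj (0) \rvert < 1/2$. Then the pair $(\ii,\jj)$ is a concatenation of pairs of the forms $(i,i)$, $(\mathbf{p}_\gamma, \mathbf{t}_\gamma)$ and $(\mathbf{t}_\gamma, \mathbf{p}_\gamma)$, where $i \in \I$ and $\gamma$ is a run. In particular $f_\ii = f_\jj$.
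\end{lma}

\begin{proof}
Let $Q = (-\frac12, \frac12)^{d-1} \times (-2M,2M)$. Every map in the IFS sends $Q$ into itself. In the first $d-1$ coordinates this follows from $\|p\| \leq (B-1)/2$ for the plain maps, and from $\|R_e x + b_e\| < 2$ for the twisted maps. In the last coordinate it follows from $2M + 10M^2 + M + BM \leq 2MB$.

For $0 \leq t \leq n$ let $h_t = f_{\ii|t}^{-1} \circ f_{\jj|t}$. This map has the form
\[
h_t(x,y) = (g^{(t)} x + \tau_t, \ y + \sigma_t), \qquad g^{(t)} \in O(3)^2, \quad \tau_t \in \R^{d-1}, \quad \sigma_t \in \Z.
\]
The hypothesis gives $\sigma_n = 0$ and $h_n(0) \in Q \cap h_n(Q)$. By the invariance of $Q$ we obtain
\begin{equation} \label{meet}
\sigma_n = 0 \qquad \text{and} \qquad Q \cap h_t(Q) \neq \emptyset \quad (0 \leq t \leq n).
\end{equation}
We will use only (\ref{meet}), which is symmetric in $\ii$ and $\jj$. It implies that $\lvert \sigma_t \rvert < 4M$ and $\|\tau_t\| \leq (1+\sqrt3)/2 < 2$.

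Let the $t$th letters of $\ii$ and $\jj$ have labels $e$ and $\tilde e$. Put $(\alpha,\omega) = (\alpha(e),\omega(e))$ if the letter of $\ii$ is twisted, and $(\alpha,\omega) = (0,0)$ if it is plain. Define $(\tilde\alpha, \tilde\omega)$ in the same way for $\jj$. Then
\[
\sigma_t = B(\sigma_{t-1} + \alpha - \tilde\alpha) + 10M(\tilde e - e) + (\tilde\omega - \omega).
\]
Since $B > 10M^2+5M$, the first bracket vanishes. We then have $10M \lvert \tilde e - e \rvert < 5M$. Therefore
\begin{equation} \label{forced}
\tilde e = e, \qquad \sigma_{t-1} = \tilde\alpha - \alpha, \qquad \sigma_t = \tilde\omega - \omega.
\end{equation}

Suppose that $h_{t_0}$ is the identity for some $t_0<n$, and consider the next two letters. If both are twisted, then they are equal by (\ref{forced}). If both are plain, then they have the same label, and $h_{t_0+1}$ is the horizontal translation by the difference of their digits. This integer vector is zero by (\ref{meet}), so the letters are again equal. In both cases $h_{t_0+1}$ is the identity.

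In the remaining case we may assume, by symmetry, that the letter of $\ii$ is plain and the letter of $\jj$ is twisted. By (\ref{forced}), their common label is an edge from $0$ to $\sigma_{t_0+1}$. Moreover, whenever $\sigma_{t-1}>0$, (\ref{forced}) shows that the $t$th letter of $\ii$ is plain, that the $t$th letter of $\jj$ is twisted, and that their label is an edge from $\sigma_{t-1}$ to $\sigma_t$. Let $t_1$ be the first time after $t_0$ with $\sigma_{t_1}=0$, which exists because $\sigma_n=0$. The letters of $\ii$ at the times $t_0+1, \dots, t_1$ then form a sequence of moves along a path from $0$ to $0$ which avoids $0$ in between. By (\ref{conj}), the successive configurations are $(g^{(t)},\tau_t)$. For $t_0<t<t_1$, (\ref{move}) gives
\[
\|\tau_t\| \ \leq \ \frac{\|\tau_{t+1}\| + 1 + B/2}{B} \ < \ \frac12 + \frac3B \ < \ \frac34 .
\]
So these moves form a run, and $h_{t_1}$ is the identity by soundness. The lemma follows by induction, starting from $t_0=0$.
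\end{proof}

\subsection{Proof of Theorem \ref{sound} (1)}

For $\ii, \jj \in \I^n$ we have $\lvert f_\ii(0) - f_\jj(0) \rvert = B^{-n} \lvert f_\ii^{-1} \circ f_\jj(0) \rvert$, so the estimate follows from Lemma \ref{structure}. A neighbour map formed from words of different lengths has ratio at least $B$ or at most $1/B$. Hence the identity is isolated. \hfill \qed

\subsection{Proof of Theorem \ref{sound} (2)}

Call a word \emph{normal} if it contains no $\mathbf{t}_\gamma$ as a factor. Replacing a factor $\mathbf{t}_\gamma$ by $\mathbf{p}_\gamma$ preserves the map, by (\ref{relation}), and reduces the number of twisted letters. So every $f_\ii$ is represented by a normal word. By Lemma \ref{structure}, distinct normal words give distinct maps. Thus $a_n$ is the number of normal words of length $n$.

We count these by the usual method for words avoiding patterns, compare \cite{GO}. The first letter of $\mathbf{t}_\gamma$ is its only letter whose edge starts at $0$, and the last is its only letter whose edge ends at $0$. It follows that two different occurrences of words of the form $\mathbf{t}_\gamma$ inside a word cannot overlap.

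Append a letter to a normal word of length $n-1$. The result is either normal, or can be written uniquely as $\ii \, \mathbf{t}_\gamma$ with $\ii$ normal. Conversely, if $\ii$ is normal, then deleting the last letter of $\ii \, \mathbf{t}_\gamma$ leaves a normal word, because occurrences cannot overlap. Hence
\[
N a_{n-1} = a_n + \sum_{\gamma} a_{n - \operatorname{length}(\gamma)} \qquad (n \geq 1),
\]
where terms with negative index are zero. This is the required identity. \hfill \qed

\subsection{Proof of Theorem \ref{sound} (3)}

The set $K$ is covered by $a_n$ sets of diameter $B^{-n} \operatorname{diam} K$. By part (1), it contains $a_n$ points which are $B^{-n}/2$ separated. Its box dimension is therefore $s$, and the box and Hausdorff dimensions of a self-similar set agree \cite{Fa}. Every word in the plain letters is normal, and there are more than $B^{d-1}$ plain letters. Hence $s>d-1$. In particular $K$ does not lie in a hyperplane, and the WSC gives $0<\Hs(K)<\infty$. \hfill \qed

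\section{Proofs concerning clocks and runs}

\subsection{Proof of Lemma \ref{clocks}} \label{clocksproof}

Part (1) goes back to \'Swierczkowski \cite{Sw}, and part (2) is a classical kind of descent. We give both arguments.
\\ \\
(1) We have $3\rho_a \equiv a a^T \pmod 3$, and $\langle a, \tilde a \rangle = -1$ for distinct $a, \tilde a$ among the four vectors. Let $g = \rho_{a_1} \cdots \rho_{a_n}$, where $n \geq 1$ and consecutive letters are distinct. Then
\[
3^n g \xi \ \equiv \ a_1 \langle a_1, a_2 \rangle \cdots \langle a_{n-1}, a_n \rangle \langle a_n, \xi \rangle \ = \ \pm a_1 \ \not\equiv \ 0 \pmod 3.
\]
So $g \xi \neq \xi$, which proves both assertions.
\\ \\
(2) Put $n = Lk$. By part (1), the map $g \mapsto 3^n g \xi$ is injective. It sends $\C_k$ into the set of $z \in \Z^3$ with $z_1 = 1$ and $\lvert z \rvert^2 = 9^n$, which has $r_2(B^{2k}-1)$ elements. We must show that it is onto.

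Suppose that $z \in \Z^3$ and $m \geq 1$ satisfy
\begin{equation} \label{descent}
\lvert z \rvert^2 = 9^m, \qquad z \not\equiv 0 \pmod 3, \qquad z_1 \equiv 1 \pmod 4.
\end{equation}
Squares are $0$ or $1$ modulo $3$, so no coordinate of $z$ is divisible by $3$. Hence $z = a + 3w$ with $a \in \{\pm1\}^3$ and $w \in \Z^3$. Since $\rho_{-a} = \rho_a$, the map $\rho_a$ is one of our four reflections. Reducing $\lvert z \rvert^2$ modulo $9$ gives $\langle a,w \rangle \equiv 1 \pmod 3$. Therefore
\[
\rho_a z = z - 2\big(1+\langle a,w \rangle\big) a \equiv a - 4a \equiv 0 \pmod 3.
\]
Put $\tilde z = \rho_a z/3 \in \Z^3$. Then $\lvert \tilde z \rvert^2 = 9^{m-1}$. Also $\tilde z \not\equiv 0 \pmod 3$, because $z = (3\rho_a) \tilde z$ and $3\rho_a$ is an integer matrix. Finally, $3(1+\langle a,w \rangle) = \langle z,a \rangle$ has the same parity as $\lvert z \rvert^2$ and so is odd. Thus $3 \tilde z_1 \equiv z_1 + 2 \equiv 3 \pmod 4$, that is, $\tilde z_1 \equiv 1 \pmod 4$.

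So $\tilde z$ satisfies (\ref{descent}) with $m-1$ in place of $m$. Starting from $m=n$ and $z_1=1$, we reach after $n$ steps an integer unit vector whose first coordinate is $1$ modulo $4$. This vector is $\xi$. Hence $z = 3^n g \xi$ with $\lvert g \rvert \leq n$, and $g \in \C_k$.
\\ \\
(3) If $k = 2^j$, then $Lk = 2^{j+5}$ and
\[
B^{2k} - 1 = 8 \prod_{i=0}^{j+4} \big( 9^{2^i} + 1 \big).
\]
Each factor is a sum of two squares, and hence so is the product. This shows that $t_j>0$. The upper bound follows because $r_2(m)$ is at most four times the number of divisors of $m$, which is $m^{o(1)}$. \hfill \qed

\subsection{The basic routines}

Given an initial configuration $(g,0)$ with $g \in \Gamma^2$, call a path in $\mathcal{G}$ \emph{passable} if its digits can be chosen so that $\|\tau\|<3/4$ after every move. When discussing a passable path we consider only such choices. In particular, \emph{a coordinate of $\tau$ which is an integer must be zero}. For example, a block which is zero stays zero until it is loaded. For a given path, the conditions on the digits in the six coordinates are independent of each other.

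\begin{lma} \label{read}
Suppose that block $i$ of $\tau$ is zero and that $\lvert g_i \rvert \leq Lk$. Consider a path of $m+1$ edges, numbered $0, \dots, m$, of which edge $0$ and no other loads block $i$. Let $\delta^{(0)}, \dots, \delta^{(m)}$ be its readings in block $i$.
\begin{itemize}
\item[(1)] Let $m \geq k$. The digits in block $i$ can be chosen to keep this block of norm less than $3/4$ if and only if
\[
\kappa(g_i) = \sum_{j=0}^m \delta^{(j)} B^{-j}.
\]
For every such choice, the block is zero at the end.
\item[(2)] Let $g_i \in \C_k$ and suppose that the path is passable. Then $\delta^{(j)} = 0$ for all $j \leq m$ with $j<k$, and $\delta^{(k)} = 1$ if $k \leq m$.
\end{itemize}
\end{lma}

\begin{proof}
(1) If the digit vectors in block $i$ are $p^{(0)}, \dots, p^{(m)}$, then the final value of the block is $B^m g_i \xi - \sum_j B^{m-j} p^{(j)}$. This is an integer vector, and so it must vanish. Its first coordinate gives the stated identity.

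Conversely, suppose that the identity holds. After move $t$ the first coordinate is $\sum_{j>t} \delta^{(j)} B^{t-j}$, which lies in $[0, 1/(B-1)]$. In the other two coordinates, subtract the nearest integer at each move. All values lie in $\Z[1/3]$, so the remainders have absolute value strictly less than $1/2$. The first digits are in $\{0, \pm 1\}$, and the later ones therefore lie in $D$.

(2) Suppose that $j \leq k$ and that the readings before move $j$ are zero. After move $j$ the first coordinate is $B^{j-k} - \delta^{(j)}$. Its absolute value is less than $3/4$ only for the stated value of $\delta^{(j)}$.
\end{proof}

\begin{lma} \label{routines}
Let $k \geq 1$ and start from a configuration $(g,0)$ with $g \in \Gamma^2$.
\begin{itemize}
\item[(1)] Let $g_i \in \C_k$. A path through $\op{Sweep}_i$ or $\op{Turn}_i$ is passable if and only if it has length $k+1$. In the case of $\op{Turn}_i$, these paths correspond bijectively to the words of length $k$ in the four reflections, and $g_{i'}$ is multiplied on the right by the corresponding word.
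\item[(2)] Let $g_i \in \C_k$ and $\lvert g_{i'} \rvert \leq 4Lk$. There is a passable path through $\op{Check}_i$ if and only if $g_{i'} = I$. It is then unique and has length $4k+5$.
\item[(3)] Let $\lvert g_i \rvert \leq Lk$ and $\lvert g_{i'} \rvert \leq 2Lk$, and suppose that at least one of the conditions $g_i \in \C_k$ and $g_{i'} \in \C_{2k}$ holds. There is a passable path through $\op{Compare}_i$ if and only if both conditions hold and $k \geq 2$. It is then unique and has length $2k+2$.
\end{itemize}
In each case, a passable path ends with $\tau=0$.
\end{lma}

\begin{proof}
(1) By Lemma \ref{read} (2), the edge $\op{ring}_i$ must come exactly $k$ moves after the load. By Lemma \ref{read} (1), such a path is passable and ends with $\tau=0$. In $\op{Turn}_i$, each of the $k$ moves after the load carries a free choice of reflection.

(2) The same argument applied to block $i$ shows that each of the four sweeps has length $k+1$. Now apply Lemma \ref{read} (1) to block $i'$, with $4k$ in place of $k$ and $m = 4k+4$. The path is passable precisely when $\kappa(g_{i'}) = 1$. As $g_{i'}$ is orthogonal, this means that $g_{i'} \xi = \xi$, which is equivalent to $g_{i'} = I$ by Lemma \ref{clocks} (1).

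(3) Number the moves from $0$. A path through $\op{Compare}_i$ is specified by two integers $j \geq 2$ and $l \geq 1$. Block $i$ is loaded at the times $0$ and $j+1$, and has reading $1$ at the times $j$ and $j+l+1$. Block $i'$ is loaded at time $1$, and has reading $1$ at time $j+l+1$. All other readings are zero. Suppose that the path is passable.

If $g_i \in \C_k$, then two applications of Lemma \ref{read} give $j=l=k$. Lemma \ref{read} (1), applied to block $i'$ with $m=2k$, then gives $\kappa(g_{i'}) = B^{-2k}$. So $g_{i'} \in \C_{2k}$.

Suppose instead that $g_{i'} \in \C_{2k}$. Then $j+l = 2k$ by Lemma \ref{read} (2). Write $\kappa(g_i) = nB^{-k}$, where $n \in \Z$. If $j<k$, then $l>k$, and the final value of the first coordinate of block $i$ is
\[
B^{k+1} n - B^{l+1} + B^{l-k} n - 1.
\]
This is an integer congruent to $-1$ modulo $B$, which is impossible. Hence $j \geq k$. Lemma \ref{read} (1) with $m=j$ now gives $nB^{-k} = B^{-j}$. This forces $j=k$ and $n=1$, so that $g_i \in \C_k$ and $l=k$.

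In either case both conditions hold and $k=j \geq 2$. Conversely, if this is so, then the path with $j=l=k$ is passable and ends with $\tau=0$, by Lemma \ref{read} (1).
\end{proof}

\subsection{Proof of Proposition \ref{runs}} \label{runsproof}

Say that a configuration has \emph{type $(i,k)$} if $g_i \in \C_k$, $g_{i'} = I$ and $\tau=0$. By Lemma \ref{clocks} (1), each element of $\C_k$ is represented by exactly one word of length $Lk$, and the same is true of its inverse. We apply Lemma \ref{routines} repeatedly.
\\ \\
\textbf{Going up.} Enter $\op{Up}_i$ with type $(i,k)$, where $k \geq 2$. The routine $\op{Turn}_i^{2L}$ writes an arbitrary word of length $2Lk$ into register $i'$. Then $\op{Compare}_i$ can be passed precisely when this word represents an element of $\C_{2k}$. Using this new clock, $\op{Turn}_{i'}^{L/2}$ multiplies $g_i$ by an arbitrary word of length $Lk$. The product has length at most $2Lk$, so $\op{Check}_{i'}$ can be passed precisely when the word represents $g_i^{-1}$.

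Thus the passable paths through $\op{Up}_i$ correspond bijectively to their final configurations, which are all the configurations of type $(i',2k)$. Each has length
\[
2L(k+1) + (2k+2) + \tfrac{L}{2}(2k+1) + (8k+5) = 106k + 87.
\]
\textbf{Going down.} Enter $\op{Down}_i$ with type $(i,2k)$, where $k \geq 1$. The routine $\op{Turn}_i^{L/2}$ writes an arbitrary word of length $Lk$ into register $i'$. Then $\op{Compare}_{i'}$ can be passed precisely when $k \geq 2$ and the word represents an element of $\C_k$. Next, $\op{Turn}_{i'}^{2L}$ multiplies $g_i$ by an arbitrary word of length $2Lk$. The product has length at most $4Lk$, so $\op{Check}_{i'}$ can be passed precisely when the word represents $g_i^{-1}$.

Thus there is no passable path if $k=1$. If $k \geq 2$, the passable paths correspond bijectively to their final configurations, which are all the configurations of type $(i',k)$. Each has length
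\[
\tfrac{L}{2}(2k+1) + (2k+2) + 2L(k+1) + (4k+5) = 102k+87.
\]
\textbf{Stopping.} Enter $\op{Stop}$ with type $(1,k)$, where $k \geq 2$. By Lemma \ref{read}, its first three edges can be passed precisely when $k=2$, and they leave $\tau=0$. The edge $\op{unset}$ replaces $g_1$ by $g_1 g_*^{-1}$, which has length at most $4L$. By Lemma \ref{read} (1) and Lemma \ref{clocks} (1), the edges $\op{test}_1 \, \op{wait}^4$ can be passed precisely when $g_1 g_*^{-1} = I$. The configuration is then $(I,0)$, and $\op{halt}$ leaves it unchanged. The routine has length $10$.
\\ \\
Every run begins with $\op{set}$, which produces the configuration $((g_*,I),0)$ of type $(1,2)$. It then passes through $J-1$ routines $\op{Up}$, for some $J \geq 1$, and reaches a clock of duration $2^J$. After one $\op{wait}$ it passes through some routines $\op{Down}$, and it ends with $\op{Stop}$. The bound $\|\tau\|<3/4$ holds after every move before $\op{halt}$, so the analysis above applies throughout. It shows that there are exactly $J-1$ routines $\op{Down}$, that the last clock is $g_*$, and that the final configuration is $(I,0)$. Hence $\mathcal{G}$ is sound.

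A run is determined by its path. For given $J$, the paths of runs correspond bijectively to the choices of clocks of durations $2^2, \dots, 2^J$ on the way up and $2^{J-1}, \dots, 2^2$ on the way down. There are $N_J$ such choices. The length is $1+1+10=12$ when $J=1$. Passing from $J$ to $J+1$ adds one $\op{Up}$ and one $\op{Down}$ with $k=2^J$, and hence adds $208 \cdot 2^J + 174$ to the length. \hfill \qed

\section{Proof of Theorem \ref{trans}} \label{transproof}

By Proposition \ref{runs} and Lemma \ref{clocks} (3), the $N_J$ are positive integers and
\begin{equation} \label{gaps}
\ell_{J+1}/\ell_J \to 2, \qquad \log N_J = o(\ell_J).
\end{equation}
In particular $F$ converges in the open unit disc. The series $\sum a_n z^n$ has radius of convergence $1/\beta<1$. It tends to infinity as $z$ increases to $1/\beta$, because $a_n \geq \beta^n$. Theorem \ref{sound} (2) therefore gives
\[
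1 - N/\beta + F(1/\beta) = 0,
\]
which is the stated equation. If $\beta$ were algebraic, then $F(1/\beta)$ would be algebraic too. So it remains to prove the following.

\begin{lma} \label{lacunary}
If $z \in (0,1)$ is algebraic, then $F(z)$ is transcendental.
\end{lma}

This is a case of a theorem of Corvaja and Zannier on lacunary series \cite{CZ}, and we include a short proof by their method. It uses the Subspace Theorem of Schmidt and Schlickewei in the following form, see \cite[Section 7.2]{BoG}. The absolute values $\lvert \cdot \rvert_\nu$ of a number field are normalised so that the product formula holds and each real place gives the usual absolute value. We write $H(\mathbf{x}) = \prod_\nu \max_i \lvert x_i \rvert_\nu$.

\begin{thm}[Subspace Theorem]
Let $\mathbb{K}$ be a number field, let $S$ be a finite set of places containing the archimedean ones, and let $\varepsilon>0$. For each $\nu \in S$ let $\Lambda_{\nu,0}, \dots, \Lambda_{\nu,m}$ be linearly independent linear forms on $\mathbb{K}^{m+1}$. Then the non-zero vectors $\mathbf{x}$ with $S$-integer coordinates which satisfy
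\[
\prod_{\nu \in S} \prod_{i=0}^m \lvert \Lambda_{\nu,i}(\mathbf{x}) \rvert_\nu < H(\mathbf{x})^{-\varepsilon}
\]
lie in finitely many proper subspaces of $\mathbb{K}^{m+1}$.
\end{thm}

\begin{proof}[Proof of Lemma \ref{lacunary}]
Suppose that $z$ and $F(z)$ both lie in a number field $\mathbb{K} \subset \R$, and let $\nu_0$ be the place given by this inclusion. Choose $S$ so that $z$ is an $S$-unit and $F(z)$ is an $S$-integer. Put
\[
y_j = N_j z^{\ell_j}, \qquad Y_n = F(z) - \sum_{j \leq n} y_j = \sum_{j>n} y_j.
\]
These numbers are positive $S$-integers. By (\ref{gaps}) we have $y_j = z^{(1+o(1))\ell_j}$, so $y_{j+1}/y_j \to 0$ and $Y_n / y_{n+1} \to 1$. The first expression for $Y_n$ shows that there is a constant $C$ with
\[
\prod_{\nu \in S \setminus \{\nu_0\}} \lvert Y_n \rvert_\nu \leq C^{\ell_n} \qquad (n \geq 1).
\]
Fix $m \geq 1$ so large that $\theta := C z^{2^{m+1}} < 1$, and consider the vectors
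\[
\mathbf{x}_n = (Y_n, y_{n+1}, \dots, y_{n+m}).
\]
Let $\Lambda_{\nu,i}$ be the coordinate $X_i$, except that $\Lambda_{\nu_0,0} = X_0 - X_1 - \cdots - X_m$. Then
\[
\Lambda_{\nu_0,0}(\mathbf{x}_n) = Y_{n+m} = z^{(2^{m+1}+o(1))\ell_n}.
\]
Since $z$ is an $S$-unit, for $1 \leq i \leq m$ we have
\[
\prod_{\nu \in S} \lvert y_{n+i} \rvert_\nu \leq N_{n+i}^{[\mathbb{K}:\Q]} = \exp(o(\ell_n)).
\]
The double product in the Subspace Theorem is therefore at most $\theta^{(1+o(1))\ell_n}$. On the other hand $\log H(\mathbf{x}_n) = O(\ell_n)$. So the theorem applies, with some $\varepsilon>0$, to all large $n$.

Hence one non-trivial linear equation over $\mathbb{K}$ holds for infinitely many $\mathbf{x}_n$. Substituting $Y_n = y_{n+1} + \cdots + y_{n+m} + Y_{n+m}$, we obtain a fixed non-trivial linear relation among
\[
y_{n+1}, \ \dots, \ y_{n+m}, \ Y_{n+m}
\]
for infinitely many $n$. This is impossible, because these numbers are positive and the ratio of each to the preceding one tends to zero.
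\end{proof}

\section{Proofs concerning graph-directed sets} \label{mainproof}

\subsection{Commensurability of ratios}

Results of the following kind are familiar from the study of affine embeddings of Cantor sets, see \cite{EKM, FHR, FX}. In our situation there is a short proof, because the last coordinate of $K$ takes values in a very thin set.

\begin{lma} \label{comm}
Let $E \subset \R^d$ be a set which does not lie in a hyperplane, and suppose that $\psi(E) \subseteq K$ for some invertible affine map $\psi$. If $\phi$ is a contracting similarity with $\phi(E) \subseteq E$, then the ratio of $\phi$ is a rational power of $B$.
\end{lma}

\begin{proof}
Let $\pi(x,y) = y$. The set $\pi(K)$ is the attractor of at most $2M+1$ maps $y \mapsto (y+c)/B$ with $c \in \Z$. Hence
\[
Z = \pi(K) - \pi(K) + \Z
\]
is closed and satisfies $BZ \subseteq Z$. It has zero Lebesgue measure, since $(2M+1)^2<B$.

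Let $\lambda$ be the linear part of $\pi \circ \psi$, which is a non-zero functional. Choose $w \in E-E$ with $\lambda(w) \neq 0$. Write the linear part of $\phi$ as $rO$, where $0<r<1$ and $O$ is orthogonal. Then $r^n O^n w \in E-E$, and so
\begin{equation} \label{inZ}
B^m r^n \lambda(O^n w) \in Z \qquad (m,n \geq 0).
\end{equation}
Suppose that $\log r / \log B$ is irrational. Let $G$ be the closed subgroup of the compact Lie group $(\R / (\log B)\Z) \times O(d)$ generated by $(\log r, O)$. Then $G$ projects onto the circle, so its Lie algebra contains an element $(1,X)$ with $X$ skew-symmetric. By compactness, every element of $G$ is a limit of arbitrarily large positive powers of the generator. Thus, for each $t \in \R$, there are integers $n_j \to \infty$ and $m_j$ such that
\[
n_j \log r + m_j \log B \to t, \qquad O^{n_j} \to \exp(tX).
\]
Necessarily $m_j \to \infty$, so (\ref{inZ}) shows that $\exp(t) \, \lambda(\exp(tX) w) \in Z$. This is a continuous function of $t$ which is non-zero at $t=0$ and tends to zero as $t \to -\infty$. So $Z$ contains an interval, a contradiction.
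\end{proof}

\subsection{Proof of Theorem \ref{main}}

The assertions about $K$ itself follow from Theorem \ref{sound} and Proposition \ref{runs}. Suppose that $\Hs(K \cap \Psi(E))>0$, with $E$ and $\Psi$ as in the statement.

Every infinite path in a finite graph eventually stays in one strongly connected component. So $E$ is a countable union of similar copies of attractors of strongly connected subsystems, and these subsystems inherit the OSC. After absorbing a similarity into $\Psi$, we may assume that $E = E_u$ for a strongly connected system. The compact set $W = E_u \cap \Psi^{-1}(K)$ has positive $\Hs$ measure, and so $\hd E_u = s$. By Proposition \ref{known} (1), $A(s)$ has spectral radius $1$ and all the numbers $\Hs(E_v)$ are positive and finite.
\\ \\
\textbf{Step 1: an affine copy inside $K$.} We use a magnification argument of the kind found in \cite{EKM, FHR}. The vector $\mathbf{h} = (\Hs(E_v))_v$ satisfies $\mathbf{h} \leq A(s) \mathbf{h}$, and the Perron--Frobenius theorem forces equality. Hence the cylinders of $E_u$ given by distinct paths of the same length meet in null sets.

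The union of the level $n$ cylinders which meet $W$ decreases to $W$ as $n \to \infty$. We can therefore choose cylinders of level $n$ in which the relative measure of $W$ tends to $1$. Passing to a subsequence, we may write them as $\phi_n(E_v)$ with $v$ fixed, and assume that the points $\phi_n(0)$ converge. Since $\Hs|_{E_v}$ has full support, every point of $E_v$ is the limit of a sequence of points $x_n \in E_v$ with $\phi_n(x_n) \in W$.

Choose $m_n$ so that the ratio of $\phi_n$ lies in $(B^{-m_n-1}, B^{-m_n}]$. The set $\Psi(\phi_n(E_v))$ has diameter $O(B^{-m_n})$. By Theorem \ref{sound} (1), the number of distinct maps $f_\ii$ with $\ii \in \I^{m_n}$ for which $f_\ii(K)$ meets this set is bounded independently of $n$. Along a subsequence we may list these maps as $f_{n,1}, \dots, f_{n,P}$, with $P$ fixed. Put
\[
\psi_{n,j} = f_{n,j}^{-1} \circ \Psi \circ \phi_n.
\]
Each set $\psi_{n,j}(E_v)$ meets $K$. The derivative of $\Psi$ is continuous and invertible, so along a further subsequence each $\psi_{n,j}$ converges, uniformly on bounded sets, to an invertible affine map $\psi_j$.

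If $x_n \in E_v$ and $\phi_n(x_n) \in W$, then $\psi_{n,j}(x_n) \in K$ for some $j$. Taking limits gives
\[
E_v \subseteq \bigcup_{j=1}^P \psi_j^{-1}(K).
\]
One of these finitely many closed sets contains a non-empty relatively open subset of $E_v$. By strong connectivity it contains a similar copy of $E_v$. Thus $\psi(E_v) \subseteq K$ for some invertible affine map $\psi$.
\\ \\
\textbf{Step 2: an algebraic equation for $\beta$.} Since $\hd E_v = s > d-1$, the set $E_v$ does not lie in a hyperplane. By Lemma \ref{comm}, the product of the ratios along any cycle through $v$ is a rational power of $B$. Any other cycle can be inserted into a cycle through $v$, so the same holds for all cycles. Choose an integer $q \geq 1$ such that the ratio of every simple cycle is a positive integer power of $B^{-1/q}$.

In the expansion of $\det(I - A(t))$, every term other than the leading $1$ is, up to sign, the $t$th power of a non-empty product of ratios of simple cycles. This determinant is therefore a polynomial in $B^{-t/q}$ with integer coefficients and constant term $1$. It vanishes at $t=s$. Hence $\beta = B^s$ is algebraic, contradicting Theorem \ref{trans}. \hfill \qed

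\subsection{Proof of Corollary \ref{maincor}}

By Theorem \ref{main}, every graph-directed set with the OSC which is contained in $K$ is $\Hs$ null. Since $\Hs(K)>0$, the first assertion follows.

Suppose that $K$ is the attractor of an IFS of generalised finite type. Lemma \ref{comm}, with $E=K$, shows that all its ratios are integer powers of $B^{-1/q}$ for some $q \geq 1$. Let $A(t)$ be the matrix from Proposition \ref{known} (2). Then $\det(I-A(t))$ is a polynomial in $B^{-t/q}$ with integer coefficients, and it vanishes at $t=s$. It is not the zero polynomial, because the spectral radius of $A(t)$ is less than $1$ for $t>s$. So $B^s$ is algebraic, which again contradicts Theorem \ref{trans}. \hfill \qed

\begin{thebibliography}{99}

\bibitem{Ba} C.~Bandt. Elementary fractal geometry. 4. Automata-generated topological spaces, arXiv:2312.01486.

\bibitem{BB} C.~Bandt and M.~F.~Barnsley. Elementary fractal geometry. 5. Weak separation is strong separation, arXiv:2404.04892.

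\bibitem{BG} C.~Bandt and S.~Graf. Self-similar sets 7. A characterization of self-similar fractals with positive Hausdorff measure, \emph{Proc. Amer. Math. Soc.} {\bf 114} (1992).

\bibitem{BoG} E.~Bombieri and W.~Gubler. \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem{CZ} P.~Corvaja and U.~Zannier. Some new applications of the Subspace Theorem, \emph{Compositio Math.} {\bf 131} (2002).

\bibitem{DE} M.~Das and G.~A.~Edgar. Finite type, open set conditions and weak separation conditions, \emph{Nonlinearity} {\bf 24} (2011).

\bibitem{DLN} Q.-R.~Deng, K.-S.~Lau and S.-M.~Ngai. Separation conditions for iterated function systems with overlaps, \emph{Contemp. Math.} {\bf 600} (2013).

\bibitem{Du} S.~Dube. Undecidable problems in fractal geometry, \emph{Complex Systems} {\bf 7} (1993).

\bibitem{Ed} G.~A.~Edgar. \emph{Measure, Topology, and Fractal Geometry}, 2nd ed., Springer, 2008.

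\bibitem{EKM} M.~Elekes, T.~Keleti and A.~M\'ath\'e. Self-similar and self-affine sets: measure of the intersection of two copies, \emph{Ergodic Theory Dynam. Systems} {\bf 30} (2010).

\bibitem{Fa} K.~J.~Falconer. Dimensions and measures of quasi self-similar sets, \emph{Proc. Amer. Math. Soc.} {\bf 106} (1989).

\bibitem{Fe} D.-J.~Feng. On the topology of polynomials with bounded integer coefficients, \emph{J. Eur. Math. Soc.} {\bf 18} (2016).

\bibitem{FHR} D.-J.~Feng, W.~Huang and H.~Rao. Affine embeddings and intersections of Cantor sets, \emph{J. Math. Pures Appl.} {\bf 102} (2014).

\bibitem{FRX} D.-J.~Feng, H.-J.~Ruan and Y.~Xiong. A separation property for iterated function systems of similitudes, preprint.

\bibitem{FX} D.-J.~Feng and Y.~Xiong. Affine embeddings of Cantor sets and dimension of $\alpha\beta$-sets, \emph{Israel J. Math.} {\bf 226} (2018).

\bibitem{FHOR} J.~M.~Fraser, A.~M.~Henderson, E.~J.~Olson and J.~C.~Robinson. On the Assouad dimension of self-similar sets with overlaps, \emph{Adv. Math.} {\bf 273} (2015).

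\bibitem{GO} L.~J.~Guibas and A.~M.~Odlyzko. String overlaps, pattern matching, and nontransitive games, \emph{J. Combin. Theory Ser. A} {\bf 30} (1981).

\bibitem{HHR} K.~E.~Hare, K.~G.~Hare and A.~Rutar. When the weak separation condition implies the generalized finite type condition, arXiv:2002.04575.

\bibitem{Ha} K.~G.~Hare. Equicontractive weak separation property on the line does not imply convex finite type condition, arXiv:2403.00693.

\bibitem{HP} K.~G.~Hare and J.~G.~Prandi. When the weak separation condition implies the generalize finite type in $\R^d$, arXiv:2511.09451.

\bibitem{JK} T.~Jolivet and J.~Kari. Undecidable properties of self-affine sets and multi-tape automata, arXiv:1401.0705.

\bibitem{LN1} K.-S.~Lau and S.-M.~Ngai. Multifractal measures and a weak separation condition, \emph{Adv. Math.} {\bf 141} (1999).

\bibitem{LN2} K.-S.~Lau and S.-M.~Ngai. A generalized finite type condition for iterated function systems, \emph{Adv. Math.} {\bf 208} (2007).

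\bibitem{Ma} C.-Y.~Ma. Separation conditions for iterated function systems with a common attractor, arXiv:2609.17190.

\bibitem{MW} R.~D.~Mauldin and S.~C.~Williams. Hausdorff dimension in graph directed constructions, \emph{Trans. Amer. Math. Soc.} {\bf 309} (1988).

\bibitem{NW} S.-M.~Ngai and Y.~Wang. Hausdorff dimension of self-similar sets with overlaps, \emph{J. London Math. Soc. (2)} {\bf 63} (2001).

\bibitem{Sw} S.~\'Swierczkowski. On chains of regular tetrahedra, \emph{Colloq. Math.} {\bf 7} (1959).

\bibitem{Wa} J.~Wang. The open set conditions for graph directed self-similar sets, \emph{Random Comput. Dynam.} {\bf 5} (1997).

\bibitem{Ze} M.~P.~W.~Zerner. Weak separation properties for self-similar sets, \emph{Proc. Amer. Math. Soc.} {\bf 124} (1996).

\end{thebibliography}

\end{document}
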